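# A static barrier for the relaxation of a liquid cavity under amorphous boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations with swap moves, the relaxation time of a liquid cavity with a frozen amorphous boundary grows with the radius and levels off at the point-to-set length. Without swap moves the trend is reversed. We determine which part of this behavior is imposed by the statics. For every short-range Monte Carlo dynamics with detailed balance, we prove that the cavity, and the bulk as well, relaxes no faster than a random walker in the potential $-\log|q'(r)|$, where $q$ is the point-to-set correlation function. For every $q$ there is a system that attains this bound up to a constant. We also prove that the relaxation time can grow only over radii on which $q$ decays. A long plateau of $q$ therefore forces a rise of the relaxation time at the point-to-set length, with or without swap. Earlier general lower bounds are powers of a length, whereas ours is activated when the plateau is exponentially flat. In particular, if $q$ has the droplet form of random first-order theory, the nucleation barrier and the inequality $\psi\ge\theta$ follow with no assumption on the relaxation mechanism.

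## I. Introduction

Thermodynamic theories of the glass transition attribute the slowness of a cold liquid to the size of the regions that must rearrange together [1,2]. Amorphous boundary conditions give this size an operational meaning [3,4]. One freezes an equilibrium configuration outside a sphere of radius $R$ and records how much of it survives at the center once the inside has equilibrated. The result is the point-to-set (PTS) correlation function $q(R)$, whose decay defines a length $\xi$.

Cavagna, Grigera and Verrocchio (CGV) measured how long such a cavity takes to relax [5]. With swap dynamics the time grows with $R$ and saturates near $\xi$. They explained this within random first-order theory (RFOT), by postulating a time $e^{r^\psi/T}$ for a region of size $r$ and averaging over a distribution $P(r)$ of sizes. With ordinary dynamics smaller cavities are instead slower [5,6]. CGV conjectured that this curve too turns down at small $R$, but could not reach that regime. Whether static correlations impose a barrier that no local algorithm can avoid has been debated since [7,8]. Even the expected inequality $\psi\ge\theta$ between the barrier and surface tension exponents has been in doubt [9].

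The general rigorous result is that of Montanari and Semerjian, $C_1\xi\le\tau\le\exp(C_2\xi^d)$, for discrete spins [10]; see also [11]. They argued that the lower bound could be improved at most to a higher power, probably $\xi^2$ [10,12]. Quadratic relations are known between the spectral gap and two-point correlations [13,14]. None of these lower bounds is activated, and none describes the dependence on the cavity radius.

Here we use the whole function $q(r)$ instead of the single number $\xi$. This gives a lower bound of Kramers type (Sections III and IV), which is optimal (Section V). We then show where the relaxation time is allowed to grow (Section VI), derive activated barriers from the statics (Section VII), and comment on frozen state boundaries (Section VIII).

Two tools are borrowed: the variational ordering of reversible dynamics [15], and the detectability lemma [16], which also underlies Refs. [13,14]. The new step is to use the equilibrium averages in nested cavities as trial functions.

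## II. Model and observables

We consider a finite system with equilibrium average $\langle\cdot\rangle$ and interactions of range at most $a$. It may be a particle mixture, such as truncated soft spheres, or a spin model on a lattice or a graph. We write $(g,h)=\langle g\cdot h\rangle$ and $\|g\|^2=(g,g)$.

For a region $A$, let $E_Ag$ be the equilibrium average of $g$ with the outside of $A$ frozen. For particles, the number of each species in $A$ is also fixed, as with the hard wall of CGV. The $E_A$ are orthogonal projections, and

$$
E_AE_{A'}=E_{A'}\ \text{ if }A\subset A',\qquad E_AE_{A'}=E_{A'}E_A\ \text{ if }\operatorname{dist}(A,A')>a. \tag{1}
$$

The dynamics is continuous-time Monte Carlo with detailed balance. Each move, together with its reverse, is assigned to a *block* of diameter at most $a$, outside which it changes nothing. Spin flips, displacements and local swaps are all allowed. In the cavity $B_R$, moves that involve a frozen degree of freedom or cross the wall are rejected, and the others keep their rates. We write $R=\infty$ for the bulk. The rates $W_R$ define the Dirichlet form

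$$
\mathcal E_R(g)=\tfrac12\Big\langle\sum_{\sigma'}W_R(\sigma,\sigma')\,|g(\sigma')-g(\sigma)|^2\Big\rangle . \tag{2}
$$

Let $f$ be a bounded, possibly vector-valued, function of the configuration in a central core $B_{r_0}$. The overlap is $q(t;R)=\langle f(\sigma_0)\cdot f(\sigma_t)\rangle$, averaged over equilibrium boundaries. The usual overlap is obtained when $f$ lists the occupation numbers of the central cells. The PTS function is $q(R)=\|E_{B_R}f\|^2$, and $q_0=\|f\|^2$ denotes the self-overlap. We study the connected overlap

$$
C(t;R)=\frac{q(t;R)-q(R)}{q_0-q(R)},\qquad c_R(s)=s\int_0^\infty e^{-st}C(t;R)\,dt, \tag{3}
$$

and the two times

$$
\tau(R)=\int_0^\infty C(t;R)\,dt,\qquad \tau_\epsilon(R)=\sup\{t:\ c_R(1/t)>\epsilon\}. \tag{4}
$$

The second is equivalent to the windowed estimator used by CGV, $\tau_{\rm w}=\int_0^{\alpha\tau_{\rm w}}C\,dt$. Indeed, $C$ is a mixture of decaying exponentials, and $1/(1+x)\le(1-e^{-x})/x\le2/(2+x)$. Hence $\epsilon\tau_\epsilon\le\tau_{\rm w}\le2\epsilon\tau_\epsilon$ with $\epsilon=1/\alpha$.

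For their swap runs CGV used a variant of $C$, the autocorrelation of the overlap with a fixed reference configuration. Theorem 1 below applies to it sample by sample, with that overlap as $f$ and with its own PTS function.

Our starting point is the variational formula for the resolvent of a reversible process,

$$
\int_0^\infty e^{-st}[q(t;R)-q(R)]\,dt=\sup_g\big\{2(f-E_{B_R}f,\,g)-s\|g\|^2-\mathcal E_R(g)\big\}. \tag{5}
$$

## III. A random walk in the point-to-set potential

Choose radii $r_j=r_0+j\ell$ for $1\le j<n$, and let $r_n=R$ be any radius larger than $r_{n-1}$. Put $q_j=q(r_j)$ for $j\ge1$, and

$$
P_j=q_j-q_{j+1},\qquad \frac1{\kappa_j}=\frac1{P_{j-1}}+\frac1{P_j}. \tag{6}
$$

The $P_j$ are nonnegative, and in RFOT language they are the distribution of sizes of the rearranging regions. We take them to be positive.

Consider a walker on $\{0,\dots,n-1\}$ that jumps from $j$ to $j\pm1$ at rate $P_{j\pm1}/(P_j+P_{j\pm1})$ and is absorbed at $0$. This is heat-bath motion in the potential $-\log P_j$. Let

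$$
\Phi(t)=\sum_{j=1}^{n-1}P_j\,\mathrm{Prob}(\text{a walker started at }j\text{ survives until }t).
$$

This function is determined by the statics alone.

**Theorem 1.** *For every $R$, including the bulk, and every $s\ge0$,*

$$
\int_0^\infty e^{-st}\,[q(t;R)-q(R)]\,dt\ \ge\ \int_0^\infty e^{-st}\,\Phi(\Gamma t)\,dt . \tag{7}
$$

*The spacing $\ell$ and the rate $\Gamma$ can be chosen in either of two ways.*

*(A) In general, $\ell=4a$ and*

$$
\Gamma=2\max_{1\le j<n}\big\{\log\langle e^{\nu_j}\rangle+\log(4\|f\|_\infty^2/\kappa_j)\big\},
$$

*where $\nu_j(\sigma)$ is the total rate of the moves within distance $2a$ of the sphere of radius $r_j$.*

*(B) If the moves of each block have total rate at most $\nu$, and each block has at most $K\ge1$ other blocks within distance $a$, then $\ell=5(K+1)a$ and $\Gamma=2\nu K^2$.*

*In both cases, for any $1\le m<n$,*

$$
\tau(R)\ \ge\ \frac{\mathcal K(R)}{\Gamma\,[q_0-q(R)]},\qquad \mathcal K(R)=\sum_{j=1}^{n-1}\frac{[q_j-q(R)]^2}{\kappa_j}, \tag{8}
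$$

$$
\tau_\epsilon(R)\ \ge\ \frac{q_m-q(R)-\epsilon\,[q_0-q(R)]}{\Gamma}\ \sum_{j=1}^{m}\frac1{\kappa_j}. \tag{9}
$$

Case (B) covers spin models and particles with a hard core. There $\Gamma$ depends only on the attempt rates and the geometry of the moves, and not on $R$, on the temperature or on the strength of the interactions.

Case (A) covers soft spheres. If each particle attempts moves at unit rate, $\nu_j$ is at most the number of particles in a spherical layer. For repulsive particles at total activity $z$ the $k$-point densities are at most $z^k$, so $\log\langle e^{\nu_j}\rangle$ is at most $(e-1)z$ times the volume of the layer. If the cavity holds a prescribed number of particles, that number is also a bound.

For slowly varying $P_j$, the sum $\mathcal K$ is proportional to

$$
\int^R dr\,\frac{[q(r)-q(R)]^2}{|q'(r)|}.
$$

This is Kramers' formula for escape from the potential $-\log|q'|$, and it takes the place of the Arrhenius factor postulated in Ref. [5]. The denominator is smallest on the plateau of $q$. The numerator there stays small as long as $R$ is on the plateau too, and becomes of order one when $R$ passes $\xi$.

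## IV. Proof of the bound

### A. Reduction to one dimension

Let $M_0=f$ and $M_j=E_{B_{r_j}}f$ for $1\le j\le n$. By (1), $(M_i,M_j)=q_{\max(i,j)}$. The increments $\Delta_j=M_j-M_{j+1}$ are therefore orthogonal, with $\|\Delta_j\|^2=P_j$.

Take numbers $v_1,\dots,v_{n-1}$, set $v_0=0$ and $w_j=v_j-v_{j-1}$, and define

$$
G=\sum_{j=1}^{n-1}w_j\,(M_j-M_n)=\sum_{j=1}^{n-1}v_j\Delta_j . \tag{10}
$$

Then $(f-M_n,G)=\sum P_jv_j$ and $\|G\|^2=\sum P_jv_j^2$. Below we construct a function $\tilde G$ such that

$$
(f-M_n,\tilde G)=(f-M_n,G),\qquad \|\tilde G\|\le\|G\|,\qquad \mathcal E_R(\tilde G)\le\Gamma\sum_j\kappa_jw_j^2 . \tag{11}
$$

Inserting it in (5), the left side of (7) is at least

$$
\sup_v\ \sum_{j=1}^{n-1}\big[2P_jv_j-sP_jv_j^2-\Gamma\kappa_j(v_j-v_{j-1})^2\big]. \tag{12}
$$

The walker is reversible with weights $P_j$, and its equilibrium flux between $j-1$ and $j$ is $\kappa_j$. So (12) is the variational formula for the Laplace transform of $\Phi(\Gamma t)$. This proves (7) for $s>0$, and $s=0$ follows by monotone convergence.

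At $s=0$, write $\sum P_jv_j=\sum w_j(q_j-q_n)$ and maximize over each $w_j$. This gives (8).

For (9), let $\Omega_j=\sum_{i=1}^j1/\kappa_i$ and choose $v_j=s^{-1}\min(\Omega_j/\Omega_m,1)$. Then (12) yields

$$
(q_0-q_n)\,c_R(s)\ge q_m-q_n-\frac{\Gamma}{s\,\Omega_m},
$$

which implies (9). It remains to establish (11).

### B. Each move sees only one sphere

Replace every block $b$ by its intersection with the cavity, so that $E_bM_n=M_n$. For $1\le j<n$, Eq. (1) gives $E_bM_j=M_j$ in two situations. One is $b\subset B_{r_j}$. The other is $\operatorname{dist}(b,B_{r_j})>a$, where $E_b$ commutes with $E_{B_{r_j}}$ and fixes $f$.

Let $\mathcal S_j$ be the set of the remaining blocks. They lie in the layer $r_j-a\le|x|\le r_j+2a$. For $\ell\ge4a$ these layers are disjoint from each other and from the core. A block of $\mathcal S_j$ thus fixes every $M_i$ with $i\ne j$, including $M_0$ and $M_n$.

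Under the moves of $\mathcal S_j$, the function $M_j$ consequently changes by exactly as much as

$$
h_j=M_j-\frac{P_jM_{j-1}+P_{j-1}M_{j+1}}{P_{j-1}+P_j}=\kappa_j\Big(\frac{\Delta_j}{P_j}-\frac{\Delta_{j-1}}{P_{j-1}}\Big),\qquad \|h_j\|^2=\kappa_j . \tag{13}
$$

This is the physical content of the proof. On a plateau, neighboring spheres make almost the same prediction for the core. A local move can alter only one of these predictions, so it can rarely alter it by much.

To quantify this, take a set of moves, closed under reversal, that has total rate $\nu(\sigma)$ and leaves $g-u$ unchanged. By detailed balance and $\frac12|u'-u|^2\le|u'|^2+|u|^2$, its contribution to $\mathcal E_R(g)$ is at most

$$
2\langle\nu\,|u|^2\rangle . \tag{14}
$$

Moves outside all the $\mathcal S_j$ do not change $G$, and so $\mathcal E_R(G)\le2\sum_jw_j^2\langle\nu_j|h_j|^2\rangle$. Jensen's inequality for the probability density $|h_j|^2/\kappa_j$ gives

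$$
\frac{\langle\nu_j|h_j|^2\rangle}{\kappa_j}
=\Big\langle\frac{|h_j|^2}{\kappa_j}\Big[\log\frac{\kappa_je^{\nu_j}}{|h_j|^2}+\log\frac{|h_j|^2}{\kappa_j}\Big]\Big\rangle
\le\log\langle e^{\nu_j}\rangle+\log\frac{4\|f\|_\infty^2}{\kappa_j}.
$$

This proves (11) in case (A), with $\tilde G=G$.

### C. Removing the surface factor

In case (B) we first smooth $G$ by one heat-bath sweep. Call two blocks neighbors if they are within distance $a$. Color the blocks with colors $0,\dots,K$ so that neighbors differ. Let $\Pi$ apply every $E_b$ once, color by color, and take $\tilde G=\Pi G$. Clearly $\|\tilde G\|\le\|G\|$.

The detectability lemma, in the form given by Anshu, Arad and Vidick [16], states that

$$
\sum_b\|(1-E_b)\Pi G\|^2\le K^2\big(\|G\|^2-\|\Pi G\|^2\big). \tag{15}
$$

We recall their proof. Let $d_b$ be the norm of the change produced when $E_b$ is applied, so that $\sum d_b^2=\|G\|^2-\|\Pi G\|^2$. Follow $\|(1-E_b)g\|$ as $g$ evolves through the sweep. It vanishes just after $E_b$ is applied. A later projection that commutes with $E_b$ cannot increase it, and a neighbor $b'$ increases it by at most $d_{b'}$. Its final square is thus at most $K\sum_{b'\sim b}d_{b'}^2$. Summing over $b$ gives (15).

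Applying (14) to each block, with $u=(1-E_b)\tilde G$, we obtain

$$
\mathcal E_R(\tilde G)\le2\nu K^2\big(\|G\|^2-\|\Pi G\|^2\big).
$$

Now let $N_j=M_j-M_n$. When $\Pi$ acts on $N_j$, any block of color $c$ that is more than $c$ neighbor steps from $\mathcal S_j$ can be omitted. By induction on $c$, such a block commutes with all the projections retained before it, and it fixes $N_j$. Hence $\Pi N_j=\Pi_jN_j$, where $\Pi_j$ contains only blocks in the layer

$$
r_j-(2K+1)a\le|x|\le r_j+(2K+2)a .
$$

For $\ell=5(K+1)a$ these layers are more than $a$ apart and avoid the core. For $i\ne j$, it follows that $\Pi_j$ and $\Pi_j^\dagger$ commute with $\Pi_i$ and fix $M_i$, including $M_0$ and $M_n$. This has three consequences:

i) $(f-M_n,\Pi_jN_j)=(f-M_n,N_j)$, which gives the first relation in (11);

ii) $(\Pi_iN_i,\Pi_jN_j)=(\Pi_iN_i,N_j)=(N_i,N_j)$ for $i\ne j$;

iii) $N_j-h_j$ is fixed by $\Pi_j$ and $\Pi_j^\dagger$, so $\|N_j\|^2-\|\Pi_jN_j\|^2=\|h_j\|^2-\|\Pi_jh_j\|^2\le\kappa_j$.

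By ii) and iii), $\|G\|^2-\|\Pi G\|^2\le\sum\kappa_jw_j^2$. This gives the last relation in (11). ∎

The proof also works for a single frozen boundary, with all averages conditioned on it.

## V. The fastest system with a given point-to-set function

Take any sequence $1=q_0>q_1>\dots>q_n\ge0$ with $n\ge2$. Consider an Ising chain $\sigma_0,\dots,\sigma_n$ with weight $\exp\sum J_j\sigma_j\sigma_{j+1}$, where $\tanh^2J_j=q_{j+1}/q_j$. Freeze $\sigma_n$ and let $f=\sigma_0$. Then $M_j=\sqrt{q_j}\,\sigma_j$, so the PTS function is the prescribed one. Update $\sigma_1,\dots,\sigma_{n-1}$ by heat bath at rate one, and $\sigma_0$ at rate $\gamma$.

As in Glauber's solution [17], the conditional mean of a spin is linear in its two neighbors. Updating $\sigma_j$ therefore replaces $M_j$, on average, by its orthogonal projection on the span of $M_{j-1}$ and $M_{j+1}$. By (13), $h_j$ is orthogonal to both, so this projection is $M_j-h_j$. Updating $\sigma_0$ replaces $M_0$ by $M_1$.

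The span of $\Delta_0,\dots,\Delta_{n-1}$ is thus invariant under the generator, and the supremum in (5) is attained on it. On this span

$$
\mathcal E\Big(\sum_{j\ge0}v_j\Delta_j\Big)=\gamma P_0v_0^2+\sum_{j\ge1}\kappa_j(v_j-v_{j-1})^2 .
$$

As $\gamma\to\infty$ the first term imposes $v_0=0$, and (7) becomes an *equality* for all $s$, with $\Gamma=1$. For $\gamma=1$,

$$
(1-q_n)\,\tau=\mathcal K+\frac{(1-q_n)^2}{P_0}\ \le\ 3\mathcal K+2 . \tag{16}
$$

If the radii are to be $\ell$ sites apart, one splits each $P_j$ equally among $\ell$ bonds, which multiplies the upper bound by at most $2\ell^2$. The chain can be laid along a ray in any dimension. No general lower bound that uses only $q$ can therefore beat (8), in case (B), by more than constants.

## VI. Where the relaxation time can grow

Theorem 1 says that the time must be large beyond the plateau. The next statement says that it cannot grow anywhere except where $q$ falls.

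**Theorem 2.** *Let $r<R\le\infty$ and $\eta=[q(r)-q(R)]/[q_0-q(R)]$. Then*

$$
c_R(s)\le\eta+(1-\eta)\,c_r(s),\qquad\text{and hence}\qquad\tau_{\epsilon+\eta}(R)\le\tau_\epsilon(r). \tag{17}
$$

*Proof.* This is Peskun's ordering [15] applied to confinement. The Laplace transform of the unsubtracted overlap is $\sup_g\{2(f,g)-s\|g\|^2-\mathcal E_R(g)\}$. The larger cavity has more moves, so $\mathcal E_R\ge\mathcal E_r$. Therefore

$$
q(R)+[q_0-q(R)]\,c_R(s)\le q(r)+[q_0-q(r)]\,c_r(s),
$$

which rearranges to (17). ∎

From now on we shift and rescale $q$ so that $q_0=1$ and $q(\infty)=0$. Suppose that $q$ drops from $p+\delta$ to $p$ between two grid radii $r_-$ and $r_+=r_-+k\ell$. The two theorems then give three regimes.

i) *On the plateau.* For $r_-\le R\le r_+$, Eq. (17) gives $\tau_{\epsilon+\delta/(1-p)}(R)\le\tau_\epsilon(r_-)$. However long the plateau is, the time is bounded by that of a small cavity.

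ii) *Past its edge.* By the Cauchy–Schwarz inequality, $\sum1/P_j\ge k^2/\delta$ over the plateau. As soon as $q(R)\le p-2\epsilon$, Eq. (9) gives

$$
\tau_\epsilon(R)\ \ge\ \frac{\epsilon\,k^2}{\Gamma\,\delta}. \tag{18}
$$

iii) *Beyond the PTS length.* If $q(\xi)\le\eta$, then $\tau_{\epsilon+2\eta}(\infty)\le\tau_{\epsilon+\eta}(R)\le\tau_\epsilon(\xi)$ for all $R\ge\xi$. Up to the shift of threshold, the cavity has already reached the bulk time and grows no further.

The coincidence that CGV observed between the end of the growth and the PTS length is thus a consequence of detailed balance. Moreover, whenever (18) exceeds the time of the small cavity, the curve has a rise at the edge of the plateau for *any* dynamics in our class. Under this condition the small-$R$ branch that they conjectured for nonswap dynamics must exist.

The same reasoning applies to their inversion of hot and cold. Let $R$ lie on the plateau at a lower temperature and past its edge at a higher one. The colder cavity is the faster one as soon as the warm bound ii) exceeds the cold bound i).

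Nothing above prevents the time from *decreasing* with $R$. This part of the curve depends on the algorithm. It can hide the rise when $\xi$ is a few particle diameters and small cavities are very slow.

## VII. Plateaus and barriers

We now insert various static profiles. Each profile is a hypothesis on the equilibrium measure, and no further assumption is made on how the system relaxes. We work in case (B). The exponential estimates also hold in case (A) whenever $\Gamma$ grows at most as a power of $\xi$.

### A. Beyond the quadratic law

Setting $\delta=1$ in (18) gives the quadratic law anticipated in Refs. [10,12]. The factor $1/\delta$ goes beyond it, as three examples show.

i) If $q(r)=Ae^{-(r/\xi)^\zeta}$ for $r\ge r_1$, the form fitted in Ref. [4], then $P_1=O(\xi^{-\zeta})$. Hence $\tau_\epsilon(\infty)\gtrsim\xi^\zeta$ for $\epsilon<A$. The anomaly exponent is a lower bound on the dynamic exponent.

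ii) In the diluted $p$-spin model the plateau has length $k\sim(T-T_d)^{-1/2}$ [10]. At a generic saddle-node bifurcation of the cavity recursion, the drop over its central part is $\delta\sim(T-T_d)^{1/2}$. With this input, (18) gives $\tau_\epsilon\gtrsim(T-T_d)^{-3/2}$. The bound of Ref. [10] gives the exponent $1/2$, and a quadratic bound gives $1$.

iii) Suppose the plateau is approached exponentially, with $P_j=O(e^{-r_j/\lambda})$ up to $r_j=\xi/2$, and that $q(\xi/2)\ge2\epsilon$. Then $\log\tau_\epsilon(\infty)\ge\xi/2\lambda-O(1)$. A finite penetration length $\lambda$ is enough to force activation with $\psi\ge1$.

### B. The RFOT barrier

In RFOT a rearranged droplet of radius $r$ costs the free energy

$$
\Delta F(r)=Yr^\theta\big[1-(r/\xi)^{d-\theta}\big],\qquad 0<\theta<d .
$$

Its maximum $\Delta F^*\propto\xi^\theta$ is reached at $r^*=(\theta/d)^{1/(d-\theta)}\xi$. Enlarging the cavity past $r$ makes such droplets available. For an observable that identifies the state of the core, the corresponding static hypothesis is

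$$
P_j=\exp\big[-\Delta F(r_j)/T+o(\xi^\theta)\big]. \tag{19}
$$

We require it as $\xi\to\infty$, uniformly for $r_j/\xi$ in closed subintervals of some $(x_0,1)$ that contains $r^*/\xi$.

Keep in (8) only the term with $r_j$ closest to $r^*$. Bound $q_j-q(R)$ from below by a single $P_i$, with $r_i/\xi$ just below $\min(R/\xi,1)$. At fixed $R/\xi$, and also in the bulk, this gives

$$
T\log\tau(R)\ \ge\
\begin{cases}
\Delta F^*-2\Delta F(R)-o(\xi^\theta), & r^*<R<\xi,\\[2pt]
\Delta F^*-o(\xi^\theta), & R\ge\xi .
\end{cases} \tag{20}
$$

Under (19), then, $\psi\ge\theta$, with the full nucleation barrier as a lower bound. Local swaps cannot lower it. Neither can the motion of the surroundings, since (20) holds in the bulk.

Equation (20) is sharp. For the chain of Section V with $P_j\propto e^{-\Delta F(j)/T}$ on $0\le j\le\xi$, Eq. (16) shows that $\tau$ equals $\max_{j\le i<n}P_i^2/P_j$ up to powers of $\xi$. Since $\Delta F$ has a single maximum and vanishes at the origin, $T\log\tau$ is the positive part of the right side of (20).

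The integrated time thus has a ramp that ends in a kink at $\xi$, even though the surface tension does not fluctuate. This ramp is carried by rare events, which a windowed estimator discards, so we do not identify it with the one measured in Ref. [5].

### C. When the upper and lower bounds meet

Consider spins on $\mathbb Z^d$ with bounded finite-range interactions and single-site rates bounded above and below. For any boundary condition, the inverse spectral gap in a region of linear size $r$ is at most $e^{Cr^{d-1}}$ [18]. Hence $c_r(s)\le s\,e^{Cr^{d-1}}$ and $\tau_{\epsilon/2}(r)\le2e^{Cr^{d-1}}/\epsilon$.

Suppose that $q(\xi)\le\epsilon/2$, and that $P_j\le e^{-c\xi^\theta}$ for one $j$ with $q_{j+1}\ge3\epsilon$. Equations (9) and (17) give, for all $R\ge\xi$ and in the bulk,

$$
c\,\xi^\theta-O(1)\ \le\ \log\tau_\epsilon(R)\ \le\ C\,\xi^{d-1}+O(1). \tag{21}
$$

If $\theta=d-1$, the statics fixes the barrier exponent exactly. In two dimensions example iii) above is already of this kind.

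Such flatness does occur with bounded couplings. Take an Ising ferromagnet in a free cube of side $L$, with $d\ge2$, and let $f$ be the sign of the magnetization within radius $L/8$. If $f$ differs from the sign of the magnetization outside radius $L/4$, a fixed fraction of the spins is in the minority. At low enough temperature this has probability at most $e^{-cL^{d-1}}$ [19]. So $1-q(r)\le4e^{-cL^{d-1}}$ for $r\le L/4$, and (21) recovers the known surface barrier.

## VIII. Frozen state boundary conditions

CGV proposed letting the outside particles move, subject to a constraint on their overlap with the reference configuration. Given the reference and the outside, the inside of the cavity is still in equilibrium. The outside moves do not change any $M_j$ with $r_j+2a<R$.

The proof of case (A) therefore applies unchanged. One takes $M_n$ to be the frozen state average of $f$ and measures all the $q_j$ in that ensemble. A softer boundary can remove kinetic slowing down, but it cannot bring the cavity below the floor set by its own PTS function.

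## IX. Conclusions

For short-range Monte Carlo dynamics with detailed balance, on or off lattice, we have shown the following.

1. The relaxation of a cavity, or of the bulk, is bounded by that of a walker in the potential $-\log|q'(r)|$.
2. For bounded local rates this bound is optimal, up to constants, for every PTS profile.
3. The cavity time can grow only where $q$ decays, so its growth ends by the PTS length.
4. A plateau of width $k$ and drop $\delta$ forces a time of order $k^2/\Gamma\delta$ past its edge.
5. The RFOT profile (19) implies the nucleation barrier and $\psi\ge\theta$.

We have not shown that any particular liquid has an exponentially flat plateau. Vibrations and particle conservation are expected to give the bare overlap a power-law slope, for which our bound is a power of $\xi$. An activated bound would then need an observable that filters out these fluctuations. Our constants are too large for a comparison with the small cavities simulated so far. Molecular dynamics and swaps of unlimited range are not covered.

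Simulations have mostly been used to locate the decay of the PTS function. The results above show that its slope *before* the decay is also worth measuring, since that slope gives a barrier that no local reversible algorithm can avoid.
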